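\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tPM}{\tau_{\texttt{PM}}}

\title[Perfect Matchings in the Semi-random Graph Process]{Tighter Bounds for Perfect Matchings in the Semi-random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semi-random graph process, a player builds a graph on $n$ vertices, one edge per round. One end of the new edge is uniformly random, and the player chooses the other end after seeing it. The best known bounds on the number of rounds needed for a perfect matching, due to Gao, MacRury and Pra\l{}at, are $0.93261n$ and $1.20524n$.

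We show that $1.122n$ rounds suffice, and that $(1+c)n$ rounds are necessary for some constant $c>0$. We also show that after $tn$ rounds the expected matching number is at most $(t/(1+t)+o(1))n$, and that this is attainable exactly when $t\le\ln 2$. All three results come from following the matching number of a random induced subgraph whose density grows with time.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random graph process}, proposed by Michaeli and introduced in~\cite{BHKPSS}, begins with the empty graph $G_0$ on $[n]$. In round $i$ a vertex $u_i$ is drawn uniformly at random, independently of the past. The player sees it and picks a vertex $v_i$, and $G_i$ is the multigraph $G_{i-1}+u_iv_i$. As in~\cite{GMP}, we call $u_i$ the \textbf{square} and $v_i$ the \textbf{circle} of the round. Loops are discarded, so choosing $v_i=u_i$ amounts to a \textbf{pass}.

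A \textbf{strategy} $\mathcal S$ prescribes the distribution of each circle, given the earlier rounds and the current square. We let it use and remember private randomness. This adds no power, since each move can be replaced by its conditional distribution given the squares and circles so far.

For $0<\pi<1$, let $\tPM(\pi,n)$ be the least $N$ such that, under some strategy, $G_N$ has a perfect matching with probability at least $\pi$. The constant we study is
\[
\tPM=\lim_{\pi\to1^-}\limsup_{n\to\infty}\frac{\tPM(\pi,n)}{n}.
\]
For odd $n$ one vertex may stay uncovered. It is enough to consider even $n$~\cite[Section~1.2]{GMP}, and we do so. Writing $\nu(G)$ for the size of a maximum matching of $G$, we also define
\[
m(t)=\limsup_{n\to\infty}\ \sup_{\mathcal S}\ \frac{\E\,\nu(G_{\lfloor tn\rfloor})}{n}.
\]
An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

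\subsection{Main Results}

Gao, MacRury and Pra\l{}at~\cite{GMP} proved that
\[
0.93261\le\tPM\le1.20524,
\]
and these are still listed as the best bounds in~\cite{PS}. Their strategy augments along paths of length three. Our first result uses augmenting paths of every length.

\begin{theorem}\label{thm:upper}
$\tPM<1.122$.
\end{theorem}

Our second result improves the lower bound.

\begin{theorem}\label{thm:lower}
$\tPM>1$.
\end{theorem}

Theorem~\ref{thm:lower} follows from a bound that holds at all times. We also determine exactly when this bound is sharp.

\begin{theorem}\label{thm:curve}
For every $t>0$ we have $m(t)\le t/(1+t)$, with equality if and only if $t\le\ln2$.
\end{theorem}

The proofs share one idea. If a square on $u$ is joined to a vertex that a maximum matching can spare, then $u$ can be matched for free, so the effect is that of deleting $u$ from the graph. We therefore keep each vertex with some probability $q$, and let $q$ increase with time so as to cancel the effect of the new edges. No strategy can force $q$ to increase faster than $q'=q^2$, which gives the lower bound. For the upper bound we find circles that force $q$ to increase quickly. The augmenting paths themselves never have to be tracked.

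\subsection{Previous Results}

The first bounds, $\ln2\le\tPM\le1+2/e$, appear in~\cite{BHKPSS}. MacRury and Surya~\cite{MS} showed that $\tPM\,n$ is a sharp threshold, without locating it. Together with their result, Theorem~\ref{thm:lower} shows that for some $c>0$ every strategy \emph{a.a.s.}\ fails within $(1+c)n$ rounds. The conclusion of~\cite{GMP} reports a referee's simulation, with longer augmenting paths, that suggests an upper bound of $1.09$. Perfect matchings have also been studied in variants of the process~\cite{AK,MPS,PrS}. For Hamilton cycles and triangle factors, see~\cite{FGMPS} and~\cite{PS}.

Several of our ingredients have earlier sources. The first stage of our strategy is the minimum degree strategy of~\cite{BHKPSS}. Placing circles on unmatched vertices, and the final clean-up, come from~\cite{GMP}. Trading edges for random deletions is in the spirit of the interpolation method~\cite{BGT} and of the cavity method for matchings~\cite{BLS}, and our use of leaves goes back to Karp and Sipser~\cite{KS}. The function $1/(1+t)$ also arises in Janson's computation of the independence number of random recursive trees~\cite{J}.

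\section{Upper Bound}

Our strategy has three stages. Circles go first to isolated vertices, then to leaves that share a neighbour, and then to vertices missed by a maximum matching. We finish with the following result, which is also restated in~\cite[Appendix~A.2]{MS}.

\begin{lemma}[{\cite[Section 2.1]{GMP}}]\label{lem:cleanup}
Given a matching that misses at most $10^{-14}n$ vertices, the player can a.a.s.\ obtain a perfect matching in $10^{-5}n$ further rounds.
\end{lemma}

From now on, rounds take place at the points of a Poisson process of rate $n$, so the vertices receive squares independently at rate $1$. Let $G(t)$ be the graph at time $t$. The number of rounds by time $t$ differs from $tn$ by $O(\sqrt n)$ in expectation, and a round changes $\nu$ by at most one. Our statements therefore transfer to discrete time.

\subsection{Warming-up}

We first introduce the potential used for both bounds, and apply it to the first stage. For a graph $G$ on $[n]$ and $S\subseteq[n]$, put
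\[
\rho_G(S)=|S|-\nu(G[S]).
\]
A set $W\subseteq S$ is \textbf{free in} $S$ if some maximum matching of $G[S]$ covers no vertex of $W$. A vertex $u$ is free if $\{u\}$ is. Two facts follow directly from the definition.
\begin{itemize}
\item Removing $u$ from $S$ lowers $\rho_G(S)$ by one if $u$ is free in $S$, and otherwise leaves it unchanged.
\item Adding an edge $uv$ to $G$ lowers $\rho_G(S)$ by one if $\{u,v\}$ is free in $S$, and otherwise leaves it unchanged.
\end{itemize}

Let $S_q$ contain each vertex independently with probability $q$. We always write $p=1-q$. Define
\[
\Phi_G(q)=\E\rho_G(S_q),\qquad \alpha_u=\Pb(u\text{ is free in }S_q),\qquad \gamma_{uv}=\Pb(\{u,v\}\text{ is free in }S_q),
\]
with the convention $\gamma_{uu}=0$. Differentiating one coordinate at a time, and using the two facts, gives
\begin{equation}\label{eq:basic}
q\,\Phi_G'(q)=\sum_u\alpha_u,\qquad \Phi_{G+uv}(q)=\Phi_G(q)-\gamma_{uv}.
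\end{equation}
The \textbf{loss} of a round with square $u$ and circle $v$ is $\lambda_{uv}=q\alpha_u-\gamma_{uv}$.

\begin{lemma}\label{lem:loss}
For $u\ne v$,
\[
\lambda_{uv}=q\,\Pb\big(u\text{ is free in }S_q,\text{ and }\{u,v\}\text{ is not free in }S_q\cup\{v\}\big).
\]
In particular, every loss lies in $[0,1]$, and $\lambda_{uv}=0$ if $v\neq u$ is isolated.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that $\{u,v\}$ is free in $S_q\cup\{v\}$. It is independent of whether $v\in S_q$, so $\gamma_{uv}=q\Pb(\mathcal E)$. A maximum matching of $G[S_q\cup\{v\}]$ that misses $u$ and $v$ is also a maximum matching of $G[S_q]$. Hence $\mathcal E$ implies that $u$ is free in $S_q$, and the formula follows. If $v$ is isolated, the converse implication holds as well.
\end{proof}

\begin{proposition}\label{prop:identity}
Fix any strategy and $T>0$, and let $q(t)=1/(1+T-t)$ for $0\le t\le T$. Let $\Lambda(t)$ be the total loss of the rounds up to time $t$, each loss being evaluated in the graph just before the round and at the current value of $q$. Then
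\[
\Phi_{G(t)}(q(t))=\frac n{1+T}+\Lambda(t)+N(t),
\]
where $N$ is a martingale with mean zero and $\operatorname{Var}N(t)\le tn$.
\end{proposition}

\begin{proof}
The left side starts at $n/(1+T)$. Since $q'=q^2$, by~\eqref{eq:basic} it grows at rate $q\sum_u\alpha_u$ between rounds. In a round it changes by $-\gamma_{uv}=\lambda_{uv}-q\alpha_u$. So the identity holds with
\[
N(t)=\int_0^t q\sum_u\alpha_u\,ds-\sum_{\text{rounds up to }t}q\alpha_u ,
\]
where in the last sum $u$ is the square of the round. Each vertex receives squares at rate $1$, so $N$ is a martingale. Its jumps have size at most one and occur at rate at most $n$.
\end{proof}

It is convenient to put $q=e^{-\ell}$, to call $\ell\ge0$ the \textbf{level}, and to write
\[
f_G(\ell)=\Phi_G(e^{-\ell})/n,\qquad f_t=f_{G(t)}.
\]
The function $f_G$ is non-increasing and $1$-Lipschitz, and adding edges cannot increase it. If a maximum matching of $G$ misses $\delta n$ vertices, then $f_G(0)=(1+\delta)/2$.

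\medskip\noindent\textbf{First stage.} Until time $T_0=\ln2$, place each circle on an isolated vertex other than the square, and pass if there is none. The graph $F=G(T_0)$ is a forest. Let $j(w)$ be the number of leaves adjacent to $w$.

\begin{proposition}\label{prop:first}
During the first stage, $\E\nu(G(t))=(t/(1+t)+o(1))n$. Moreover, the following hold a.a.s.
\begin{enumerate}
\item[(a)] For any fixed $\ell\ge0$, $f_F(\ell)=1/(e^\ell+\ln2)+o(1)$.
\item[(b)] In $F$ we have $\sum_w(j(w)-1)^+\ge0.163n$, $\sum_w(j(w)-2)^+\ge0.0252n$ and $\sum_wj(w)^2\le2n$.
\item[(c)] At least $0.155n$ vertices have degree $2$ in $F$, have no neighbour in $F$ of $F$-degree $6$ or more, and receive no square during $(T_0,T_0+0.43]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $ny_k$ count the vertices of degree $k$, and let $nb_k=\sum_w\binom{j(w)}k$. Until the isolated vertices run out, the expected changes give
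\[
y_0'=-1-y_0,\quad y_1'=1+y_0-y_1,\quad y_k'=y_{k-1}-y_k,\quad b_k'=b_{k-1}-kb_k\qquad(k\ge2),
\]
with $b_1=y_1$. For the last equation, note that a square on $w$ gives $w$ a new leaf, while a square on a leaf adjacent to $w$ takes one away. All degrees are \emph{a.a.s.}\ at most $\log n$, so the one-step changes are polylogarithmic and the differential equation method~\cite[Theorem~5.1]{W} applies for $k\le5$.

The solution has $y_0=2e^{-t}-1$ and $y_k=2t^ke^{-t}/k!$ for $k\ge1$. Thus the isolated vertices run out at time $\ln2+o(1)$, and there are $o(n)$ passes. By Lemma~\ref{lem:loss}, $\Lambda=o(n)$ both \emph{a.a.s.}\ and in expectation. Proposition~\ref{prop:identity} with $T=t$ now gives the first claim, and with $1+T=e^\ell+\ln2$ it gives~(a).

Integrating the equations for $b_k$ in turn, we find that at time $\ln 2$
\[
b_1=\ln2,\quad b_2=\ln2-\frac12,\quad b_3=\frac{\ln2}2-\frac5{16},\quad b_4=\frac{\ln2}6-\frac19,\quad b_5=\frac{\ln2}{24}-\frac{131}{4608}.
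\]
For every integer $j\ge0$,
\[
(j-1)^+\ge\binom j2-\binom j3+\binom j4-\binom j5,\qquad (j-2)^+\ge\binom j3-2\binom j4 .
\]
Since $b_2-b_3+b_4-b_5>0.16303$, $b_3-2b_4>0.02524$ and $b_1+2b_2<2$, we get~(b).

Finally, the proportion of vertices that have degree $2$ and receive no square in the given interval tends to $\frac12(\ln2)^2e^{-0.43}>0.1562$. The vertices of degree at least $6$ have total degree $(2\ln2-\sum_{k\le5}ky_k+o(1))n<0.0011n$. This gives~(c).
\end{proof}

\subsection{Playing in Batches}

The remaining two stages are cut into \textbf{batches}. At the start of a batch the player fixes a set $P$, the \textbf{pool}. During the batch she draws every circle independently and uniformly from $P$.

\begin{definition}
Let $\operatorname{rk}_P(S)$ be the largest size of a subset of $P$ that is free in $S$. The pool $P$ has \textbf{quality} $a$ at level $\ell$ if $\E\big(a|P|-\operatorname{rk}_P(S_q)\big)^+\le5\sqrt n$, where $q=e^{-\ell}$.
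\end{definition}

\begin{lemma}\label{lem:batch}
Fix $\eta,h>0$ and $a,\ell\ge0$. Suppose that $|P|\ge\eta n$ and that $P$ has quality $a$ at level $\ell$ in $G$. Let $G'$ be the graph after a batch of duration $h$ with pool $P$. Then a.a.s., uniformly in $G$ and $P$,
\[
f_{G'}(\ell)\le f_G(\ell+ah)+2h^2/\eta+o(1).
\]
\end{lemma}

\begin{proof}
We first note that if $W$ is free in $S$ and $x\in S$, then all but at most one of the vertices of $W$ form a free set in $S\setminus\{x\}$. Indeed, take a maximum matching of $G[S]$ that misses $W$. If it misses $x$, we are done. Otherwise remove its edge $xy$. What remains is either maximum in $G[S\setminus\{x\}]$, or becomes maximum after one augmentation. The augmenting path must end at $y$, so it covers at most one vertex of $W$.

Now let $S=S_q$ be independent of the batch. Let $W\subseteq P$ be a free set in $S$ of size $\operatorname{rk}_P(S)$, chosen as a function of $S$. Let $I$ be the set of rounds whose circle lies in $W$, and let $X$ be the set of vertices of $S$ that receive a square in these rounds. By the first paragraph, there is a set $W'\subseteq W$ that is free in $S\setminus X$ and has $|W'|\ge|W|-|X|$. Choose it as a function of $S$ and $X$.

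Call a round of $I$ \emph{bad} if its circle lies outside $W'$ or is shared with another round of $I$, and let $B$ count the bad rounds. Given $S$, $I$ and the squares, the circles of $I$ are independent and uniform in $W$. So the conditional expectation of $B$ is at most $2|I|^2/|W|$, and it is zero if $W$ is empty. Given $S$, the variable $|I|$ is Poisson with mean $hn|W|/|P|$. Hence $\E B\le2h^2n/\eta+O(1)$.

Take a maximum matching of $G[S\setminus X]$ that misses $W'$. The rounds of $I$ that are not bad extend it by at least $|X|-B$ edges between $X$ and $W'$. Therefore
\[
\rho_{G'}(S)\le\rho_G(S\setminus X)+B.
\]
Given $S$, its vertices avoid $X$ independently, each with probability
\[
e^{-h|W|/|P|}\le e^{-ah}+h\big(a-|W|/|P|\big)^+.
\]
As $\rho_G$ is non-decreasing and $1$-Lipschitz in $S$, the quality assumption gives $\E\rho_G(S\setminus X)\le\Phi_G(qe^{-ah})+O(\sqrt n)$. This proves the inequality in expectation. Adding, removing or changing one round alters $\Phi_{G'}(q)$ by at most one, so its variance is $O(n)$, and Chebyshev's inequality completes the proof.
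\end{proof}

For the rest of the section, $\eta=10^{-15}$ and $h$ is a sufficiently small constant. Each stage is cut into $O(1/h)$ batches of duration at most $h$. Constants in $O(\cdot)$ may depend on $\eta$, but not on $h$ or $n$. Since the number of batches is bounded, we may use Lemma~\ref{lem:batch} in all of them, at finitely many levels.

\subsection{Using Leaves with a Common Neighbour}

A leaf of $F$ is \textbf{unused} if it has received neither a square nor a circle since $T_0$. From now on, $j(w)$ counts the unused leaves adjacent to $w$. Put $T_1=T_0+0.024$ and $T_2=T_0+0.141$.

\medskip\noindent\textbf{Second stage.} Let $r=3$ during $[T_0,T_1]$ and $r=2$ during $[T_1,T_2]$. For each vertex $w$ with $j(w)\ge r$, the pool contains one unused leaf adjacent to $w$. If the pool is empty, the player passes.

\begin{lemma}\label{lem:leaves}
At every level, these pools have quality $a_r(\ell)=q(1-qp^{r-1})$. A.a.s.\ they all have size at least $\eta n$.
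\end{lemma}

\begin{proof}
For a vertex $v$ of the pool, with neighbour $w$, fix $r-1$ other unused leaves adjacent to $w$. Call $v$ \emph{good} if $v\in S_q$, and either $w\notin S_q$ or one of these other leaves lies in $S_q$. These events are independent, and each has probability $a_r(\ell)$. If a maximum matching of $G[S_q]$ covers a good vertex $v$, we can replace $vw$ by the edge from $w$ to one of the other leaves. So the good vertices form a free set. Their number is binomial, which proves the first claim.

Let $E_r=\sum_w(j(w)-r+1)^+$. A circle lowers $E_r$ by at most one. So does a square, and only if it lands on an unused leaf whose neighbour $w$ has $j(w)\ge r$. There are at most $rE_r$ such leaves. Hence $e^{r(t-T_0)}(E_r+n/r)$ is a submartingale with bounded jumps, and its martingale part has variance $O(n)$. By Proposition~\ref{prop:first}(b), \emph{a.a.s.}
\[
\frac{E_3(T_1)}n\ge\frac{1.0756\,e^{-0.072}-1}3-o(1),\qquad
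\frac{E_2(T_2)}n\ge\frac{1.326\,e^{-0.282}-1}2-o(1).
\]
Both bounds exceed $5\cdot10^{-5}$, and $E_r$ is non-increasing. By the Cauchy--Schwarz inequality, each pool has size at least $E_r^2/\sum_wj(w)^2>\eta n$.
\end{proof}

\begin{proposition}\label{prop:second}
For any fixed $s\in[0,1]$, a.a.s.\ $f_{T_2}(0.17s)\le\frac12+0.048(1-s)+O(h)$.
\end{proposition}

\begin{proof}
Fix a value $\ell(T_2)\ge0$, and solve $\ell'=-a_r(\ell)$ backwards to time $T_0$. For a batch $[t,t']$, Lemmas~\ref{lem:batch} and~\ref{lem:leaves} give $f_{t'}(\ell(t'))\le f_t(\ell(t))+O(h^2)$. Put $z=e^\ell-1$. Summing over the batches and using Proposition~\ref{prop:first}(a), we get
\[
f_{T_2}(\ell(T_2))\le\frac1{1+\ln2+z(T_0)}+O(h),\qquad\text{where}\quad -z'=1-\frac{z^{r-1}}{(1+z)^r}.
\]
For $z\ge0$ we have
\[
\frac z{(1+z)^2}\le\frac{5+50z}{108},\qquad\frac{z^2}{(1+z)^3}\le0.15z .
\]
The first inequality rearranges to $(5z-1)^2(2z+5)\ge0$, and the second holds because $z/(1+z)^3\le4/27$. Comparison with the resulting linear equations gives
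\[
z(T_1)\ge2.06-(2.06-z(T_2))\,e^{-0.117\cdot50/108},\qquad
z(T_0)\ge\frac{1-e^{-0.0036}}{0.15}+e^{-0.0036}z(T_1).
\]
Thus $z(T_0)\ge0.13218+0.9438\,z(T_2)$, and
\[
f_{T_2}(\ell)\le\frac1{0.8815+0.9438\,e^\ell}+O(h).
\]
The fraction is convex for $\ell\ge0$. It is below $0.548$ at $\ell=0$ and below $1/2$ at $\ell=0.17$.
\end{proof}

\subsection{Using Unmatched Vertices}

The forest $F$ has a maximum matching that misses only vertices of degree at most one. To see this, suppose that a maximum matching misses a vertex of larger degree, and follow a maximal alternating path from it. The path is not augmenting and $F$ has no cycle, so it ends with a matching edge at a leaf. Switching along the path uncovers this leaf instead, and we can repeat. Fix such a matching.

\medskip\noindent\textbf{Third stage.} Starting at time $T_2$, before each batch, enlarge the current matching by augmenting paths to a maximum matching $M$ of the current graph. The pool is the set $U$ of vertices missed by $M$. If $|U|\le\eta n$, stop and apply Lemma~\ref{lem:cleanup}.

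\medskip
Augmentation never uncovers a vertex, so every vertex of $U$ has degree at most one in $F$. In particular, after time $T_0$ no circle is placed on a vertex of $F$-degree $2$, passes aside. By Proposition~\ref{prop:first}(c), the hypotheses of the next lemma therefore hold \emph{a.a.s.}\ until time $T_0+0.43$, provided that $0<|U|\le0.155n$. Define
\[
\varphi(\ell,\delta)=\frac{p^2\big(1-\delta+(0.155-\delta)q^2\big)}{2\delta},\qquad q=e^{-\ell},\quad 0<\delta\le0.155 .
\]
This function is decreasing in $\delta$ for $\ell>0$, and $\varphi(\ell,\delta)/\ell^2$ is decreasing in $\ell$.

\begin{lemma}\label{lem:unmatched}
Let $M$ be a maximum matching of $G\supseteq F$. Suppose that it misses a set $U$ of $\delta n$ vertices, all of $F$-degree at most one, where $0<\delta\le0.155$. Suppose also that at least $0.155n$ vertices have degree $2$ in both $F$ and $G$ and have no neighbour of $F$-degree $6$ or more. Then at every level $\ell$, the pool $U$ has quality
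\[
\frac12+\frac{f_G(\ell)-1/2}{\delta}+\varphi(\ell,\delta).
\]
\end{lemma}

\begin{proof}
Let $Z$ consist of those degree $2$ vertices in the statement that have no neighbour in $U$. Then $|Z|\ge(0.155-\delta)n$. Each vertex of $Z$ lies in one edge of $M$ and in one other edge, which we call \emph{special}. The special edges form vertex-disjoint stars in $F$, each with at most five edges, and all their vertices are covered by $M$. No two vertices of a star are matched to each other, because $F$ has no triangle.

Let $S=S_q$. A special edge is \emph{open} if both of its ends lie in $S$ and neither of their $M$-mates does. Let $M_S$ consist of the edges of $M$ inside $S$, together with one open edge from each star that has one. This is a matching of $G[S]$ that misses $U$.

No $M_S$-augmenting path in $G[S]$ has both ends in $U$. Indeed, an open edge has an end of degree one in $G[S]$, so it cannot be a matching edge of such a path. The path would therefore augment $M$ in $G$, which is impossible. Now the symmetric difference of $M_S$ with a maximum matching of $G[S]$ contains $\nu(G[S])-|M_S|$ disjoint $M_S$-augmenting paths. Augmenting along them gives a maximum matching, and each path covers at most one vertex of $U$. Hence
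\[
\operatorname{rk}_U(S)\ge Y:=|U\cap S|-\nu(G[S])+|M_S|.
\]

Put $y=pq\le1/4$. A star with $k\le5$ edges has an open edge with probability $y(1-(1-y)^k)$. For $k=1$ this equals $y^2$, and the star contains at most two vertices of $Z$. For $k\ge2$ it is at least $ky^2/2$, and the star contains exactly $k$ vertices of $Z$. It follows that
\[
\E|M_S|\ge q^2(1-\delta)n/2+|Z|p^2q^2/2 .
\]
Since $\E\nu(G[S])=(q-f_G(\ell))n$, we obtain
\[
\frac{\E Y}n\ge f_G(\ell)-\frac{(1-\delta)(1-p^2)}2+\frac{(0.155-\delta)p^2q^2}2
=\frac\delta2+f_G(\ell)-\frac12+\delta\,\varphi(\ell,\delta).
\]
Changing whether one vertex belongs to $S$ changes $Y$ by at most $5$. So $\operatorname{Var}Y\le25n$, and the lemma follows.
\end{proof}

\subsection{Proving Theorem~\ref{thm:upper}}

It remains to integrate the bound of Lemma~\ref{lem:unmatched}. We do this by comparison with an explicit family of curves. For $0<x\le1$ put
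\[
L=0.17x^2,\qquad d=0.096x^3 .
\]
Using $1-e^{-L}\ge L-L^2/2$ and $e^{-2L}\ge1-2L$, we get
\begin{align*}
\varphi(L,d)&\ge0.1505x\,(1-0.17x^2)\,(1.155-0.0527x^2-0.192x^3+0.03264x^5)\\
&\ge0.1738x-0.0375x^3-0.029x^4+0.0098x^6=:\omega(x).
\end{align*}
The polynomial $\omega$ is concave and non-negative on $[0,1]$, so $\max\{18/11,\,1/(1/2+\omega)\}$ is convex there. At $x=i/8$, this maximum is at most the number $R_i$ below.
\[
\begin{array}{c|ccccccccc}
i&0&1&2&3&4&5&6&7&8\\\hline
R_i&2&1.9171&1.8425&1.7774&1.7225&1.6790&1.6472&1.6364&1.6364
\end{array}
\]
Let $R(x)$ interpolate these values linearly, and put $\kappa=1/R(x)$. By convexity,
\begin{equation}\label{eq:speed}
\kappa\le11/18\qquad\text{and}\qquad\kappa\le1/2+\varphi(L,d).
\end{equation}
Now let $x$ depend on time, with $x=1$ at time $T_2$ and $L'=-\kappa$. It reaches $0$ after time
\begin{equation}\label{eq:duration}
0.34\int_0^1xR(x)\,dx=0.34\Big(\frac{R_0+23R_8}{384}+\frac1{64}\sum_{i=1}^7iR_i\Big)<0.2878 .
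\end{equation}
Let $T_3$ be the time at which $d=\eta$, and end the third stage then if it has not stopped earlier. Note that $T_3<T_0+0.43$.

For $\eta/2\le\xi\le0.048$, and as long as $d(t)\ge2\xi$, define
\[
\ell_\xi(t)=L\,\frac{12s-s^2}{11},\qquad\text{where } s=1-\frac{2\xi}{d}\in[0,1).
\]
We will show that $f_t$ stays below $1/2+\xi$ along this curve, up to a small error. The curve reaches level $0$ when $d=2\xi$.

\begin{lemma}\label{lem:curve}
We have $-\ell_\xi'\le\frac12+\xi/d+\varphi(\ell_\xi,d)$.
\end{lemma}

\begin{proof}
As $d$ is proportional to $L^{3/2}$, we have $s'=-3\kappa(1-s)/(2L)$. Therefore
\[
-\ell_\xi'=\kappa\,\frac{18-9s+2s^2}{11}.
\]
Since $sL\le\ell_\xi\le L$, the monotonicity of $\varphi(\ell,d)/\ell^2$ and~\eqref{eq:speed} give $\varphi(\ell_\xi,d)\ge s^2(\kappa-1/2)$. Also $1/2+\xi/d=1-s/2$. The lemma now follows from
\[
1-\frac s2+s^2\Big(\kappa-\frac12\Big)-\kappa\,\frac{18-9s+2s^2}{11}
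=\Big(1-\frac{18\kappa}{11}\Big)\Big(1-\frac s2-\frac{s^2}2\Big)\ge0.\qedhere
\]
\end{proof}

Let $T_2=t_0<t_1<\dots<t_J=T_3$ be the endpoints of the batches, and put $\xi_k=d(t_k)/2$. We claim that \emph{a.a.s.}, unless the stage has already stopped,
\begin{equation}\label{eq:induction}
f_{t_i}\big(\ell_{\xi_k}(t_i)\big)\le\tfrac12+\xi_k+\eps_i\qquad\text{for all }0\le i\le k\le J,
\end{equation}
where $\eps_0=O(h)$ and $\eps_{i+1}=\eps_i+Ch(h+\eps_i)$ for a constant $C=C(\eta)$. As $J=O(1/h)$, this recursion gives $\eps_i=O(h)$ for all $i$.

For $i=0$, the claim follows from Proposition~\ref{prop:second}, because $\ell_\xi\ge sL$. Assume that it holds for $i$. The case $k=i$ shows that at time $t_i$ the pool has size $\delta n$, where
\[
\eta<\delta\le d(t_i)+2\eps_i=d(t_{i+1})+O(h+\eps_i).
\]
In particular $\delta\le0.155$ if $h$ is small. Fix $k\ge i+1$ and write $\ell=\ell_{\xi_k}(t_{i+1})$. If $f_{t_i}(\ell)\le1/2+\xi_k$, the same is true at time $t_{i+1}$, and we are done. Otherwise, by Lemma~\ref{lem:unmatched}, the pool has quality $1/2+\xi_k/\delta+\varphi(\ell,\delta)$ at level $\ell$. This expression is decreasing in $\delta$, and Lipschitz for $\delta\ge\eta$. By Lemma~\ref{lem:curve}, the pool thus has quality
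\[
a=-\ell_{\xi_k}'(t_{i+1})-O(h+\eps_i).
\]
The derivatives of the curves are uniformly Lipschitz on $[T_2,T_3]$, so
\[
\ell+a(t_{i+1}-t_i)\ge\ell_{\xi_k}(t_i)-O\big(h(h+\eps_i)\big).
\]
Lemma~\ref{lem:batch} and the induction hypothesis now give~\eqref{eq:induction} for $i+1$.

Take $i=k=J$ in~\eqref{eq:induction}. By time $T_3$, \emph{a.a.s.}\ some matching misses at most $(\eta+O(h))n$ vertices, which is below $10^{-14}n$ for small $h$. Lemma~\ref{lem:cleanup} and~\eqref{eq:duration} yield
\[
\tPM\le\ln2+0.141+0.2878+10^{-5}<1.122,
\]
as required. \qed

\section{Lower Bound}

\subsection{Warming-up}

At $t=T$, the left side of the identity in Proposition~\ref{prop:identity} equals $n-\nu(G(T))$. So for every strategy,
\begin{equation}\label{eq:exact}
\E\,\nu(G(T))=\frac{T}{1+T}\,n-\E\Lambda(T).
\end{equation}
Losses are non-negative by Lemma~\ref{lem:loss}. Hence $m(T)\le T/(1+T)$, which already gives $\tPM\ge1$. By Proposition~\ref{prop:first}, equality holds for $T\le\ln2$. We show next that after time $\ln2$ no strategy can avoid a total loss linear in $n$.

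\subsection{Rounds with a Large Loss}

\begin{lemma}\label{lem:costly}
Let $u\ne v$, and let $w$ be a neighbour of $v$. Suppose that $u$ and $w$ have degree at most $K$, and that $p,q\ge\theta$. Then $\lambda_{uv}\ge\theta^{2K+3}$.
\end{lemma}

\begin{proof}
Let $A$ consist of $u$, $w$ and their neighbours. Then $v\in A$ and $|A|\le2K+2$. Condition on $S_q\setminus A=S^-$. By Lemma~\ref{lem:loss}, it suffices to find one set $S$ with $S\setminus A=S^-$ such that $u$ is free in $S$ and $\{u,v\}$ is not free in $S\cup\{v\}$.

If $uv$ is an edge, take $S=S^-\cup\{u\}$. Then $u$ is isolated in $G[S]$, and the ends of an edge never form a free set. We may now assume that $uv$ is not an edge, so that $w\ne u$.

If $uw$ is not an edge, take $S=S^-\cup\{u,w\}$. Again $u$ is isolated. In $G[S\cup\{v\}]$ the only neighbour of $w$ is $v$, so $v$ is not free.

Finally, let $uw$ be an edge. If $v$ is not free in $S^-\cup\{v\}$, then $S=S^-\cup\{u\}$ works. Otherwise take $S=S^-\cup\{u,v,w\}$. As $w$ is the only neighbour of $u$ in $S$,
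\[
\nu(G[S])=1+\nu(G[S^-\cup\{v\}])=1+\nu(G[S^-]).
\]
So $vw$ and a maximum matching of $G[S^-]$ together form a maximum matching of $G[S]$ that misses $u$. On the other hand, $u$ and $v$ are the only neighbours of $w$ in $S$, so $\{u,v\}$ is not free.
\end{proof}

\begin{proposition}\label{prop:strict}
For every $T>\ln2$ there is $c>0$ such that $\E\Lambda(T)\ge cn$ for every strategy that never passes.
\end{proposition}

\begin{proof}
Fix $t^*\in(\ln2,T)$, and consider only the rounds up to time $t^*$. During these rounds, $p,q\ge\theta$ for a constant $\theta>0$. A round with circle $v$ is of \textbf{type~1} if $v$ was isolated, of \textbf{type~2} if $v$ was the circle of an earlier round, and of \textbf{type~3} otherwise. Let $N_i$ count the rounds of type $i$.

Rounds of type~1 have distinct circles. The circle of such a round at time $t$ has had no square so far, and it receives none by time $t^*$ with conditional probability $e^{t-t^*}$. In expectation, $ne^{-t^*}$ vertices receive no square by time $t^*$. Hence
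\[
\E\sum_{\text{type 1}}e^{t-t^*}\le ne^{-t^*},\qquad\text{whereas}\qquad\E\sum_{\text{all rounds}}e^{t-t^*}=n(1-e^{-t^*}).
\]
It follows that
\begin{equation}\label{eq:many}
\E(N_2+N_3)\ge(1-2e^{-t^*})n,
\end{equation}
and the constant on the right is positive.

Let $K$ be a large constant. Call a vertex \textbf{heavy} if its degree in $G(t^*)$ exceeds $K$. Let $H$ be the number of heavy vertices, and let $Q$ be the number of rounds with a heavy square. Then $\E H\le2t^*n/K$. The number of squares on each vertex is Poisson with mean $t^*$, so the Cauchy--Schwarz inequality gives
\[
\E Q\le\sqrt{\E H\cdot n\,t^*(1+t^*)}=O(n/\sqrt K).
\]

To each round of type 2 or 3, with circle $v$, we assign an earlier round involving $v$. For type~2 we take the last earlier round with circle $v$. For type~3 we take the first round with square $v$. Within each type this assignment is injective. The other end $w$ of the earlier edge is a neighbour of $v$. Call the round \textbf{costly} if neither its square nor $w$ is heavy, and let $D$ count the costly rounds.

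For type~2, the vertex $w$ is the square of the earlier round, so $N_2\le D+2Q$. For type~3, it is the circle of the earlier round. At most $H+N_2$ rounds have a heavy circle, so $N_3\le D+Q+H+N_2$. Together these give
\[
N_2+N_3\le3D+5Q+H .
\]
For large $K$, \eqref{eq:many} now yields $\E D\ge(1-2e^{-t^*})n/6$. By Lemma~\ref{lem:costly}, each costly round has loss at least $\theta^{2K+3}$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:lower} and~\ref{thm:curve}}

A player can replace each pass by an arbitrary edge and otherwise continue as before, and this only enlarges her graph. So \eqref{eq:exact} and Proposition~\ref{prop:strict} give $m(T)<T/(1+T)$ for all $T>\ln2$. This completes the proof of Theorem~\ref{thm:curve}.

In particular, $m(1)=1/2-c$ for some $c>0$. Each round raises $\nu$ by at most one, so after $(1+c/2)n$ rounds every strategy has $\E\nu\le(1-c+o(1))n/2$. By Markov's inequality, the probability of a perfect matching is then at most $1-c+o(1)$. Hence $\tPM\ge1+c/2$, which proves Theorem~\ref{thm:lower}. \qed

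\section{Conclusion}

We have shown that $1<\tPM<1.122$, and we have found the optimal expected matching number up to time $\ln2$. The exact value of $\tPM$ remains open. The curve $t/(1+t)$ makes $1$ a natural candidate, but Theorem~\ref{thm:lower} rules it out.

We do not expect either of our bounds to be tight. The constant in Proposition~\ref{prop:strict} is very small. However, \eqref{eq:exact} is an identity, so determining $m(T)$ is the same problem as minimising the expected total loss. In the upper bound, the circles within a batch are chosen without looking at the squares, and Lemma~\ref{lem:unmatched} estimates the quality of a pool from very local information. It would be interesting to reach the value $1.09$ suggested by the simulation mentioned in~\cite{GMP}. Another natural question is whether a similar potential improves the lower bounds for Hamilton cycles and triangle factors.

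\end{document}
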